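\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\toP}{\stackrel{p}{\rightarrow}}

\title{Short Proofs for Many-Server Queueing Systems\\ with Heterogeneous Strategic Servers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Human servers choose how fast to work, and the choice depends on how much idle time their speed buys. B\"uke, dos Reis and Platonov computed this idle time for large heterogeneous systems under generalized random routing and characterized the resulting equilibria. They also showed that the servers' sensitivity to low idleness decides the optimal staffing regime. Their analysis passes through measure-valued fluid limits and two interchanges of limits.

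We give short, self-contained proofs of these results. The idleness formula follows, already in the finite system, from a variance bound and the balance equation for a pair of servers. The theorem on best responses follows from one tangent-line inequality. The argument also verifies the hypothesis of that theorem for generalized random routing under square-root staffing, and it identifies a condition that is needed in the theorem's first part.
\end{abstract}

\section{Introduction}

The capacity of a call center depends on how fast its agents choose to work. An agent who works faster spends more effort and may be rewarded with more rest between calls. The size of that reward is set by the staffing level, the routing policy and the speed of the other agents. Gopalakrishnan, Doroudi, Ward and Wierman \cite{GDWW} modeled this situation as a game among identical servers.

B\"uke, dos Reis and Platonov \cite{BRP} let the servers differ in ability and preference, and reached two main conclusions. The first is a characterization of asymmetric equilibria under generalized random routing \cite[Theorem 6.9]{BRP}. Its substance is a formula for the stationary distribution of idleness \cite[Theorem 5.4 and Proposition 6.4]{BRP}. The second is a theorem on best responses \cite[Theorem 6.2]{BRP}, which implies that square-root staffing is asymptotically optimal when servers are sufficiently averse to working without rest. (We use the numbering of the arXiv version.)

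The proof of the idleness formula in \cite{BRP} is long. It uses a stochastic boundedness lemma, a fluid limit for the number of customers, and a second, measure-valued fluid limit based on Jakubowski's criterion. Two uniform integrability lemmas, each proved by comparison with birth--death processes, then justify two interchanges of limits. In this paper we prove both conclusions without these steps. We use only elementary facts about Markov chains and the weak law of large numbers.

\subsection{Our Contributions}

\subsubsection*{Technical Contributions}
\begin{enumerate}
\item \emph{An Idleness Formula for Finite Systems.} The difficulty with generalized random routing is that the routing probabilities have a random denominator, the total weight of the idle servers. We observe that this denominator cancels exactly in a weighted sum of the balance equations for pairs of servers. A variance bound and a maximum principle then give the formula for arbitrary fixed rates, with an error term (Theorem~\ref{thm:finite}).

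\item \emph{Fairness and Equilibria without Fluid Limits.} The law of large numbers turns this formula into \cite[Theorem 5.4 and Proposition 6.4]{BRP} (Theorem~\ref{thm:fair}). The equilibrium characterization follows (Theorem~\ref{thm:eq}).

\item \emph{Best Responses from One Inequality.} We prove \cite[Theorem 6.2]{BRP} by exhibiting a profitable deviation (Theorem~\ref{thm:br}). This needs no auxiliary optimization problem, and no differentiability or concavity of the fairness density.
\end{enumerate}

\subsubsection*{Practical Contributions and Managerial Insights}
\begin{enumerate}
\item \emph{Square-Root Staffing with Rate-Dependent Routing.} Generalized random routing is analyzed in \cite{BRP} when the safety staffing is linear in the load. Our estimate covers every regime down to square-root staffing (Proposition~\ref{prop:sub} and Corollary~\ref{cor:opt}).

\item \emph{Vanishing Rewards Can Matter.} A policy that shares idleness equally in the limit can still induce maximal effort (Example~\ref{ex}). For this reason the first part of \cite[Theorem 6.2]{BRP}, in its intended reading, needs an additional condition.
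\end{enumerate}

\subsection{Notation}

We write $\langle\varphi,\eta\rangle=\int\varphi\,d\eta$ and $x^+=\max\{x,0\}$, and $\toP$ denotes convergence in probability. For positive quantities, $x\asymp y$ means $x=O(y)$ and $y=O(x)$. In Section~\ref{sec:finite} and its proofs, implied constants depend only on the parameters $\mu_{\min},\mu_{\max},h_-,h_+,\gamma$ introduced below. We set $0/0=0$.

\section{Literature on Heterogeneous Servers and Coupling}

Gumbel \cite{Gum} found the stationary law of a heterogeneous system under uniformly random routing. Atar \cite{Atar} proved diffusion limits with random service rates. B\"uke and Qin \cite{BQ} introduced the fairness process on which \cite{BRP} builds, and B\"uke, Mukhopadhyay and Tekin \cite{BMT} recently carried that method to load balancing. For uniform routing among idle servers, with finitely many pools and dedicated queues, the idleness formula is due to Stolyar \cite{Sto}, who used monotonicity and fluid limits. For general routing weights we know of no proof other than the one in \cite{BRP}.

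The ingredients of Lemma~\ref{lem:var} are known. Our coupling of routing decisions is the weighted form of the one in \cite[Section 3]{Sto}. Following a single discrepancy is the path coupling of Bubley and Dyer \cite{BD}, which Luczak and McDiarmid \cite{LM} applied to the supermarket model. The passage from contraction to a variance bound is that of Ollivier \cite[Section 3.1]{Oll}; see also \cite{Jou,Luc}. We include the short proof. Stationary identities for quadratic test functions are the basis of the drift method \cite{ES}, and the comparison of generators in Proposition~\ref{prop:sub} is standard in Stein's method \cite{BDai}. What we add is the cancellation and the maximum principle behind Theorem~\ref{thm:finite}.

\section{The Many-Server Model with Strategic Servers}

We use the model of \cite{BRP}. The $n$th system has Poisson arrivals of rate $\lambda=\lambda^n$, where $\lambda^n/n\to\bar\lambda\in(0,\infty)$. There is one queue, each waiting customer abandons at rate $\gamma>0$, and nobody waits while a server is idle. Service times are exponential. The service rates $\mu_1,\dots,\mu_N$ are i.i.d.\ with a law $F$ on $[\mu_{\min},\mu_{\max}]\subset(0,\infty)$ of mean $\bar\mu$. The number of servers is
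\[
N=\big\lceil \lambda/\bar\mu+\beta(\lambda/\bar\mu)^\alpha\big\rceil,\qquad \beta>0,\quad 1/2\le\alpha\le1 .
\]
Let $I_k$ indicate that server $k$ is idle, and let $Q$ be the queue length. Routing does not discriminate by index, so the stationary idleness
\[
p^n(\mu)=\EE[I_k(\infty)\mid\mu_k=\mu]
\]
does not depend on $k$.

Each server has a random type $(a,\ell,r)$, with $0<a_{\min}\le a\le a_{\max}$ and $\mu_{\min}\le\ell\le r\le\mu_{\max}$. Her \emph{best responses} are the maximizers over $[\ell,r]$ of
\[
U^n(\mu)=u(p^n(\mu))-a\,c(\mu).
\]
The utility of idleness $u$ is increasing, concave and differentiable on $(0,\infty)$. The effort cost $c$ is convex, with $0<c_{\min}\le c'\le c_{\max}$.

\subsection{Dynamics under Generalized Random Routing}

Let $h$ be a measurable function with $0<h_-\le h\le h_+<\infty$. This includes the positive continuous functions treated in \cite{BRP}. Put $\tilde h(\mu)=h(\mu)/\mu$, $h_k=h(\mu_k)$ and $\tilde h_k=\tilde h(\mu_k)$. The \emph{$h$-random policy} sends an arrival to server $k$ with probability $h_kI_k/H$, where $H=\sum_jh_jI_j$.

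Given the rates, the system is an irreducible Markov chain. Its state is $(S,q)$, where $S$ is the set of idle servers, $q$ is the queue length, and $q>0$ forces $S=\emptyset$. Because of abandonment it has a stationary law $\pi$, under which $Q$ has all moments. We write $G$ for its generator, $P_t$ for its semigroup, and $p_k=\pi(I_k)$. In stationarity customers leave at the rate at which they arrive:
\begin{equation}\label{eq:flow}
\lambda=\sum_j\mu_j(1-p_j)+\gamma\pi(Q).
\end{equation}

\subsection{The Fairness Process}

The fairness process \cite{BQ} records how the idle time accumulated by time $t$ is divided among service rates:
\[
\langle\varphi,\eta^n_t\rangle=\frac{\sum_k\varphi(\mu_k)\int_0^tI_k(s)\,ds}{\sum_k\int_0^tI_k(s)\,ds},
\qquad
\langle\varphi,\eta^n_\infty\rangle=\frac{\sum_k\varphi(\mu_k)p_k}{\sum_kp_k}.
\]
The \emph{stationary limiting fairness measure} of \cite{BRP} is obtained by letting $n\to\infty$ and then $t\to\infty$. Of the initial states we assume only that $\EE Q(0)=O(n)$, which is weaker than \cite[Assumption 3.2]{BRP}.

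\section{Stationary Idleness in a Finite System}\label{sec:finite}

In this section the rates are arbitrary fixed numbers in $[\mu_{\min},\mu_{\max}]$, routing is $h$-random, and $\lambda\le\mu_{\max}N$. Call two states \emph{adjacent} if one is obtained from the other by adding a customer. Let $\|f\|$ be the supremum of $|f(x)-f(y)|$ over adjacent states, and put $\kappa=\min\{\mu_{\min},\gamma\}$. The following lemma expresses the fact that an extra customer disappears at rate at least $\kappa$.

\begin{lemma}\label{lem:var}
For bounded $f$ we have $\|P_tf\|\le e^{-\kappa t}\|f\|$. For every $f$ with $\|f\|<\infty$ we have $\Var_\pi f\le\lambda\|f\|^2/\kappa$.
\end{lemma}

Define the idle capacity $W$, the spare capacity $\Delta$ and the number $L$ by
\[
W=\sum_j\mu_jp_j,\qquad \Delta=\sum_j\mu_j-\lambda,\qquad L=\frac1W\sum_j\frac{\mu_j(1-p_j)}{\tilde h_j}.
\]

\begin{theorem}\label{thm:finite}
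For every server $k$,
\begin{equation}\label{eq:finite}
p_k=\frac1{1+L\tilde h_k}+O\Big(\frac{1+\sqrt W}{N}\Big).
\end{equation}
Moreover, $\Delta^+\le W\le\Delta^++O(\sqrt N)$.
\end{theorem}

Thus one number $L$ describes the idleness of all servers, and the estimate for $W$ allows us to identify it.

\section{Generalized Random Routing in Large Systems}\label{sec:large}

We return to i.i.d.\ rates and write $\psi_z(\mu)=(1+z\tilde h(\mu))^{-1}$. The function $\Phi(z)=\int\mu\psi_z(\mu)\,dF(\mu)$ decreases strictly and continuously from $\bar\mu$ to $0$ on $[0,\infty)$. Hence there is a unique $L_F>0$ with
\begin{equation}\label{eq:LF}
\Phi(L_F)=\frac{\beta\bar\mu}{1+\beta}.
\end{equation}

\begin{theorem}[{\cite[Theorem 5.4 and Proposition 6.4]{BRP}}]\label{thm:fair}
Let $\alpha=1$, let routing be $h$-random, and put $g=\psi_{L_F}/\langle\psi_{L_F},F\rangle$.
\begin{enumerate}
\item As $n\to\infty$, $p^n\to\psi_{L_F}$ uniformly on $[\mu_{\min},\mu_{\max}]$.
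\item For bounded measurable $\varphi$, $\langle\varphi,\eta^n_t\rangle\toP\langle\varphi g,F\rangle$ as $\min\{n,t\}\to\infty$, where $t=\infty$ is allowed. In particular, the stationary limiting fairness measure has density $g$ with respect to $F$.
\end{enumerate}
\end{theorem}

The limit in part 2 is joint, so no interchange of limits is needed. Theorem~\ref{thm:finite} also yields the following extension to the other regimes. We use it only in Example~\ref{ex} and Corollary~\ref{cor:opt}.

\begin{proposition}\label{prop:sub}
Let $1/2\le\alpha<1$ and let routing be $h$-random. There are numbers $s_n\asymp n^{\alpha-1}$ such that
\[
p^n(\mu)=s_n\Big(\frac1{\tilde h(\mu)}+O\big(n^{-\alpha/2}+n^{\alpha-1}\big)\Big).
\]
The implied constants are uniform in $\mu$, in $F$, and in $h$ subject to $h_-\le h\le h_+$.
\end{proposition}

\section{Best Responses and Equilibria of Strategic Servers}\label{sec:strategic}

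\subsection{Best Responses and the Staffing Regime}

The next theorem applies to any routing policy and any $1/2\le\alpha\le1$. The policy and $F$ may depend on $n$. The sensitivity of the servers to low idleness is measured by
\[
\sigma_n(x)=n^{\alpha-1}u'(n^{\alpha-1}x).
\]
We say that \emph{best responses tend to $\ell$} if, for each $\epsilon>0$ and all large $n$, every best response of every type lies in $[\ell,\ell+\epsilon)$. Tending to $r$ is defined in the same way, with $(r-\epsilon,r]$.

\begin{theorem}[{cf.\ \cite[Theorem 6.2]{BRP}}]\label{thm:br}
Let $g$ be continuous on $[\mu_{\min},\mu_{\max}]$ and positive in its interior. Suppose that
\begin{equation}\label{eq:hyp}
\delta_n:=\sup_\mu\big|p^n(\mu)/s_n-g(\mu)\big|\to0\quad\text{for some } s_n\asymp n^{\alpha-1}.
\end{equation}
\begin{enumerate}
\item If $g$ is strictly decreasing, or if $g$ is non-increasing and $\delta_n\sigma_n(x)\to0$ for all $x>0$, then best responses tend to $\ell$.
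\item If $\sigma_n(x)\to0$ for all $x>0$, then best responses tend to $\ell$.
\item If $\sigma_n(x)\to\infty$ for all $x>0$ and $g$ is strictly increasing, then best responses tend to $r$.
\end{enumerate}
\end{theorem}

This contains the theorem of \cite{BRP} under the assumptions made there. In that paper $n^{1-\alpha}p^n$ is assumed to converge uniformly to a constant multiple of the fairness density $g$. The constant is positive, since \eqref{eq:flow} holds for every policy and gives $N\int\mu\,p^n(\mu)\,dF(\mu)\ge\beta\lambda^\alpha\bar\mu^{1-\alpha}$. The standing Assumption~6.1 of \cite{BRP} requires $g'>0$, so $g$ is positive in the interior.

Part 1 is stated in \cite{BRP} for every non-increasing $g$, a case that the assumption $g'>0$ excludes. The evident intention is to waive that assumption for this part. Our additional condition is then automatic if $\alpha=1$, or if $xu'(x)$ is bounded near $0$. It cannot be omitted in general.

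\begin{example}\label{ex}
Let $\alpha=3/4$, $\beta=1$ and $u(x)=-1/x$. In a system with $N$ servers, route with the weights $h(\mu)=\mu^{1-1/\log N}$. For every $F$, the limiting fairness density is $g\equiv1$, and $n^{1/4}p^n\to(\bar\mu/\bar\lambda)^{1/4}$ uniformly. Nevertheless, best responses tend to $r$.
\end{example}

By Little's law, the operator's staffing, waiting and abandonment costs in \cite{BRP} add up to $c_SN+c_Q\EE Q(\infty)$, for constants $c_S>0$ and $c_Q\ge0$. Call $F^n$ an equilibrium of the $n$th system if it is the law of a best response to $F^n$. Its mean is at most $\EE r$. Hence every equilibrium, under any staffing and routing policy, costs at least $c_S\lambda^n/\EE r$.

\begin{corollary}\label{cor:opt}
Let $1/2\le\alpha<1$ and suppose that $xu'(x)\to\infty$ as $x\downarrow0$. Use an $h$-random policy with $\tilde h$ continuous and strictly decreasing, for instance uniformly random routing. Then every sequence of equilibria has cost $(1+o(1))c_S\lambda^n/\EE r$, and is therefore asymptotically optimal.
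\end{corollary}

\subsection{Nash Equilibria for $h$-Random Policies}

Let $\alpha=1$. By Theorem~\ref{thm:fair}, the limiting utility of a server facing $F$ is $u(\psi_{L_F}(\mu))-ac(\mu)$. Following \cite{BRP}, call $F$ an \emph{equilibrium service rate distribution} if it is the law of the smallest maximizer of this function over $[\ell,r]$. Define
\[
C(\mu,z)=\frac{u'(\psi_z(\mu))\,\psi_z'(\mu)}{c'(\mu)},\qquad
F(\mu\mid z)=\PP(r\le\mu)+\PP\big(\ell\le\mu<r,\ a\ge C(\mu,z)\big).
\]
(The formula in \cite{BRP} has $\ell<\mu$. The weak inequality accounts for atoms of $\ell$.)

\begin{theorem}[{\cite[Theorem 6.9]{BRP}}]\label{thm:eq}
Suppose that $\tilde h$ is twice differentiable and $2(\tilde h')^2\le\tilde h\tilde h''$. Then $F$ is an equilibrium service rate distribution if and only if $F=F(\cdot\mid z)$ for some $z>0$ satisfying
\begin{equation}\label{eq:eq}
\int\mu\,\frac{1-\beta z\tilde h(\mu)}{1+z\tilde h(\mu)}\,dF(\mu\mid z)=0 .
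\end{equation}
In that case $z=L_F$.
\end{theorem}

\section{Concluding Remarks}

A server's utility involves only her stationary probability of being idle. Under generalized random routing, that probability can be read from the balance equations once the variances are controlled. This is why the equilibrium and staffing results need no process-level limit theory.

We have neither used nor reproved the fluid and diffusion limits of \cite[Section 4]{BRP}, which describe the dynamics under general policies. Our estimates need bounded ratios between the routing weights, so they leave open the equilibria under fastest-server-first and slowest-server-first routing.

\appendix
\section{Proofs for Theorems}

\subsection{Proofs for Results Presented in Section~\ref{sec:finite}}

\begin{proof}[Proof of Lemma~\ref{lem:var}]
Drive the chain by independent Poisson clocks: an arrival clock of rate $\lambda$, a service clock of rate $\mu_k$ for each server $k$, and a patience clock of rate $\gamma$ for each position in the queue. A ring at an idle server or an empty position is ignored. Run two copies on the same clocks from adjacent states. There are two cases.

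If the states are $(\emptyset,q)$ and $(\emptyset,q+1)$, patience clock $q+1$ merges them. Every other clock leaves them adjacent.

If the states are $(S,0)$ and $(S\cup\{j\},0)$ with $j\notin S$, service clock $j$ merges them. The other service and patience clocks leave them adjacent. At an arrival, let the second copy choose its server. If it chooses $k\in S$, the first copy also takes $k$. If it chooses $j$, it moves to $(S,0)$, while the first copy handles the arrival independently and moves to a neighbor of $(S,0)$. Either way the states remain adjacent. The first copy routes correctly, because the choice of the second, conditioned to lie in $S$, has probabilities proportional to $h$.

So the copies stay adjacent until they merge, and they merge at rate at least $\kappa$. This proves the first claim.

Now let $f$ be bounded, put $f_t=P_tf$, and let $\rho(x,y)$ denote the jump rates. Every jump is between adjacent states, and the mean jump rate under $\pi$ is $2\lambda$ by \eqref{eq:flow}. As this is finite, $\pi(G(f_t^2))=0$ and we may differentiate under $\pi$. Hence
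\[
-\frac{d}{dt}\pi(f_t^2)=-2\pi(f_tGf_t)=\sum_{x\ne y}\pi(x)\rho(x,y)\big(f_t(y)-f_t(x)\big)^2\le2\lambda e^{-2\kappa t}\|f\|^2 .
\]
Since $f_t\to\pi(f)$ pointwise and boundedly, integrating over $t\ge0$ gives the variance bound. Unbounded $f$ are handled by truncation, which does not increase $\|f\|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
\emph{Step 1: the denominator cancels.} Equate the stationary flows out of and into the events $\{I_k=1\}$ and $\{I_j=I_k=1\}$, where $j\ne k$:
\begin{align}
\lambda h_k\,\pi(I_k/H)&=\mu_k\,\pi(I_k=0,\,Q=0)\le\mu_{\max},\label{eq:one}\\
\lambda(h_j+h_k)\,\pi(I_jI_k/H)&=\mu_j\,\pi\big((1-I_j)I_k\big)+\mu_k\,\pi\big((1-I_k)I_j\big).\label{eq:two}
\end{align}
Multiply \eqref{eq:two} by $w_{jk}=h_j/(h_j+h_k)$, sum over $j\ne k$, and add \eqref{eq:one}. Since $\sum_jh_jI_j=H$, the left sides add up to $\lambda p_k$. The right side of \eqref{eq:two} vanishes for $j=k$, so we may include that term. Using $\pi((1-I_j)I_k)=(1-p_j)p_k-\Cov_\pi(I_j,I_k)$, we get
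\[
\lambda p_k=\sum_jw_{jk}\big[\mu_j(1-p_j)p_k+\mu_k(1-p_k)p_j-(\mu_j+\mu_k)\Cov_\pi(I_j,I_k)\big]+O(1).
\]
On the other hand, \eqref{eq:flow} and $I_kQ=0$ give
\[
\lambda p_k=\sum_j\mu_j(1-p_j)p_k-\gamma\Cov_\pi(I_k,Q).
\]
Subtract, and put $f_k=\sum_jw_{jk}(\mu_j+\mu_k)I_j-\gamma Q$. This yields
\begin{equation}\label{eq:D}
D_k:=\sum_j\frac{h_j\mu_kp_j(1-p_k)-h_k\mu_jp_k(1-p_j)}{h_j+h_k}
=\Cov_\pi(I_k,f_k)+O(1)=O\big(1+\sqrt{Np_k}\big).
\end{equation}
The last step is Cauchy--Schwarz: $\Var_\pi I_k\le p_k$, and $\Var_\pi f_k=O(N)$ by Lemma~\ref{lem:var} because $\|f_k\|=O(1)$.

\emph{Step 2: the order of $p_k$.} We have $D_k=A_k-B_kp_k$, where
\[
A_k=\mu_k\sum_jw_{jk}p_j\asymp W,\qquad
B_k=\sum_j\frac{h_j\mu_kp_j+h_k\mu_j(1-p_j)}{h_j+h_k}\asymp N .
\]
Since $\sqrt y\le\epsilon y+1/\epsilon$ for every $\epsilon>0$, \eqref{eq:D} gives $1+Np_k\asymp1+W$. Also,
\begin{equation}\label{eq:den}
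W(1+L\tilde h_k)=\sum_j\mu_j\Big(p_j+(1-p_j)\frac{\tilde h_k}{\tilde h_j}\Big)\asymp N .
\end{equation}
Choose a constant $W_0\ge1$ such that $W\ge W_0$ implies $p_k\asymp W/N$ for all $k$. If $W<W_0$, then $p_k$ and $(1+L\tilde h_k)^{-1}$ are both $O(1/N)$, and \eqref{eq:finite} holds. In Step 3 we may therefore assume $W\ge W_0$.

\emph{Step 3: a maximum principle.} Define $\theta_k$ by $p_k=(1+\theta_k\tilde h_k)^{-1}$, that is, $\mu_k(1-p_k)=\theta_kh_kp_k$. Dividing \eqref{eq:D} by $p_k$ gives
\[
\sum_j\frac{h_jh_k}{h_j+h_k}\,p_j\,(\theta_k-\theta_j)=O\big(N/\sqrt W\big).
\]
When $\theta_k$ is the largest or the smallest of the $\theta_j$, all terms have the same sign. Hence $\sum_jp_j(\theta_{\max}-\theta_j)$ and $\sum_jp_j(\theta_j-\theta_{\min})$ are both $O(N/\sqrt W)$. Adding them and using $\sum_jp_j\asymp W$, we obtain
\[
\theta_{\max}-\theta_{\min}=O\big(NW^{-3/2}\big).
\]
Now $L=\sum_j\mu_jp_j\theta_j/W$ is an average of the $\theta_j$. Together with \eqref{eq:den}, this gives
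\[
p_k-\frac1{1+L\tilde h_k}=\frac{p_k\tilde h_k(L-\theta_k)}{1+L\tilde h_k}
=O\Big(\frac{W^2}{N^2}\cdot\frac N{W^{3/2}}\Big)=O\Big(\frac{\sqrt W}N\Big).
\]

\emph{Step 4: the idle capacity.} By \eqref{eq:flow}, $W-\Delta=\gamma\pi(Q)\ge0$, so $W\ge\Delta^+$. Since $Q\sum_j\mu_jI_j=0$, Cauchy--Schwarz and Lemma~\ref{lem:var} give
\[
(W-\Delta^+)^2\le W(W-\Delta)=-\gamma\Cov_\pi\Big(\sum_j\mu_jI_j,\,Q\Big)=O(N).\qedhere
\]
\end{proof}

\subsection{Proofs for Results Presented in Section~\ref{sec:large}}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
Let $\Phi_n(z)=N^{-1}\sum_k\mu_k\psi_z(\mu_k)$. The law of large numbers gives $\Phi_n(z)\toP\Phi(z)$ for each $z$, and $\Delta/N\toP\beta\bar\mu/(1+\beta)=\Phi(L_F)$. By Theorem~\ref{thm:finite},
\[
\Phi_n(L)=W/N+O(N^{-1/2})=\Delta^+/N+O(N^{-1/2})\toP\Phi(L_F).
\]
Both $\Phi_n$ and $\Phi$ are strictly decreasing, so comparison with $\Phi_n(L_F\pm\epsilon)$ shows that $L\toP L_F$. Since $|\partial_z\psi_z|\le\tilde h$, \eqref{eq:finite} and bounded convergence give
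\begin{equation}\label{eq:max}
\EE\max_k\big|p_k-\psi_{L_F}(\mu_k)\big|\to0 .
\end{equation}
The argument is unchanged if $\mu_1$ is fixed at an arbitrary value depending on $n$. This proves part 1.

For part 2, put $Y_\varphi=N^{-1}\sum_k\varphi(\mu_k)I_k$, $y_\varphi=\langle\varphi\psi_{L_F},F\rangle$ and $f=|Y_\varphi-y_\varphi|$. Then $\|f\|\le\|Y_\varphi\|=O(1/N)$. By \eqref{eq:max} and the law of large numbers, $\EE|\pi(Y_\varphi)-y_\varphi|\to0$, which settles the case $t=\infty$. Lemma~\ref{lem:var} gives $\Var_\pi Y_\varphi=O(1/N)$, so $\EE\pi(f)\to0$.

Any two states $(S,q)$ and $(S',q')$ are joined by at most $N+q+q'$ steps between adjacent states, and $\pi(Q)\le\lambda/\gamma$ by \eqref{eq:flow}. The first claim of Lemma~\ref{lem:var} therefore gives
\[
\EE|Y_\varphi(s)-y_\varphi|\le\EE\pi(f)+O(1/N)\,e^{-\kappa s}\big(N+\EE Q(0)+\lambda/\gamma\big)=\EE\pi(f)+O(e^{-\kappa s}).
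\]
Hence $t^{-1}\int_0^tY_\varphi(s)\,ds\toP y_\varphi$ as $\min\{n,t\}\to\infty$. Dividing by the same statement for $\varphi\equiv1$ gives $\langle\varphi,\eta^n_t\rangle\toP y_\varphi/y_1=\langle\varphi g,F\rangle$.

Finally, the limit in $n$ is taken in \cite[Appendix A.2]{BRP} after $\eta^n_t$ is replaced by a placeholder on the event $N\int_0^tY_1(s)\,ds\le\epsilon n$. The probability of this event vanishes as $\min\{n,t\}\to\infty$. The joint limit is thus unaffected, and the iterated limit equals it.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:sub}]
Let $T=\sum_j\mu_j/\tilde h_j\asymp N$ and $\tau=\int\mu/\tilde h(\mu)\,dF(\mu)$. The sum in \eqref{eq:den} equals $\tilde h_kT+O(W)$, so \eqref{eq:finite} becomes
\begin{equation}\label{eq:lin}
\tilde h_kp_k=\frac WT+O\Big(\frac{1+\sqrt W}n+\frac{W^2}{n^2}\Big).
\end{equation}
With or without conditioning on $\mu_1=\mu$, independence and Theorem~\ref{thm:finite} show that
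\begin{equation}\label{eq:L2}
T-N\tau,\qquad \Delta-\beta\lambda^\alpha\bar\mu^{1-\alpha},\qquad W-\beta\lambda^\alpha\bar\mu^{1-\alpha}
\qquad\text{are } O(\sqrt n)\text{ in mean-square norm.}
\end{equation}
Also $\EE W\ge\EE\Delta\ge\beta\lambda^\alpha\bar\mu^{1-\alpha}$, so $s_n:=\EE W/(N\tau)\asymp n^{\alpha-1}$. Replacing $T$ by $N\tau$ in \eqref{eq:lin} costs $O(n^{\alpha-3/2})$ in expectation, by Cauchy--Schwarz. Hence
\[
\tilde h(\mu)p^n(\mu)=\frac{\EE[W\mid\mu_1=\mu]}{N\tau}+O\big(n^{\alpha/2-1}+n^{2\alpha-2}\big).
\]
It remains to show that changing $\mu_1$ changes $W$ by $O(1)$.

Mark the changed system by primes. One service rate changes by $O(1)$, and the routing rates change in total by at most $2\lambda|h_1-h_1'|I_1/H'$. By \eqref{eq:one}, the latter has mean $O(1)$ under $\pi'$. Let $f=\sum_{j\ge2}\mu_jI_j$. Since $\pi'(G'P_tf)=0$, Lemma~\ref{lem:var} gives
\[
\pi'(f)-\pi(f)=-\int_0^\infty\pi'(GP_tf)\,dt=\int_0^\infty\pi'\big((G'-G)P_tf\big)\,dt=\int_0^\infty O(e^{-\kappa t})\,dt=O(1).
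\]
As $W=\pi(f)+O(1)$ and $W'=\pi'(f)+O(1)$, the proof is complete.
\end{proof}

\subsection{Proofs for Results Presented in Section~\ref{sec:strategic}}

\begin{proof}[Proof of Theorem~\ref{thm:br}]
Fix $0<\epsilon<\mu_{\max}-\mu_{\min}$ and let $K=[\mu_{\min}+\epsilon/2,\mu_{\max}-\epsilon/2]$. By \eqref{eq:hyp}, there are $0<x_1<x_2$ with $x_1\le n^{1-\alpha}p^n\le x_2$ on $K$ for large $n$. For $\nu\in K$, the number $m_n(\nu)=s_nu'(p^n(\nu))\ge0$ therefore lies between fixed positive multiples of $\sigma_n(x_2)$ and $\sigma_n(x_1)$. The concave function $u$ lies below its tangent at $p^n(\nu)$, so
\begin{equation}\label{eq:tan}
U^n(\mu)-U^n(\nu)\le m_n(\nu)\big[g(\mu)-g(\nu)+2\delta_n\big]+a\big(c(\nu)-c(\mu)\big).
\end{equation}
All bounds below are uniform in $\mu$ and in the type.

For parts 1 and 2, let $\ell+\epsilon\le\mu\le r$ and take $\nu=\mu-\epsilon/2\in K\cap[\ell,r]$. The last term of \eqref{eq:tan} is at most $-a_{\min}c_{\min}\epsilon/2$. The first term is at most $o(1)$ in each case:
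\begin{itemize}
\item if $g$ is strictly decreasing, the bracket is eventually negative, by compactness of $K$;
\item if $g$ is non-increasing, the bracket is at most $2\delta_n$, and $\delta_n\sigma_n(x_1)\to0$;
\item in part 2, the bracket is bounded and $\sigma_n(x_1)\to0$.
\end{itemize}
So for large $n$, $\mu$ is not a best response.

For part 3, let $\ell\le\mu\le r-\epsilon$ and take $\nu=\mu+\epsilon/2\in K\cap[\ell,r]$. The last term of \eqref{eq:tan} is at most $a_{\max}c_{\max}\epsilon/2$. By compactness the bracket is eventually below a negative constant, while $m_n(\nu)\to\infty$. Again $\mu$ is not a best response for large $n$.
\end{proof}

\begin{proof}[Proof for Example~\ref{ex}]
The weights are bounded above and away from zero, uniformly in $N\ge3$. Proposition~\ref{prop:sub} and \eqref{eq:L2} give
\[
p^n(\mu)=s_n\big(\mu^{1/\log N}+O(n^{-1/4})\big),\qquad n^{1/4}s_n\to(\bar\mu/\bar\lambda)^{1/4}.
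\]
By \eqref{eq:lin} and \eqref{eq:L2}, $\max_k|p_k/s_n-1|\toP0$, so $\langle\varphi,\eta^n_\infty\rangle\toP\langle\varphi,F\rangle$. For a stationary start the same holds at each $t>0$, since by Lemma~\ref{lem:var} the fluctuations of $\sum_k\varphi(\mu_k)I_k$ are $O(\sqrt n)=o(Ns_n)$. Thus $g\equiv1$.

Now fix $\epsilon>0$. For $\mu\le r-\epsilon$, the difference $r^{1/\log N}-\mu^{1/\log N}$ is at least a positive multiple of $1/\log n$, which dominates $n^{-1/4}$. Hence, for some $b>0$ and all large $n$,
\[
U^n(r)-U^n(\mu)\ge\frac{b\,n^{1/4}}{\log n}-a_{\max}c_{\max}\mu_{\max}>0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:opt}]
Proposition~\ref{prop:sub} is uniform in $F$, so \eqref{eq:hyp} holds along $F^n$ with $g=1/\tilde h$. The assumption on $u$ gives $\sigma_n(x)\to\infty$. By part 3 of Theorem~\ref{thm:br}, the mean of $F^n$ tends to $\EE r$, so $N=(1+o(1))\lambda^n/\EE r$. Finally, $\gamma\EE Q(\infty)=\EE(W-\Delta)=O(\sqrt n)$ by \eqref{eq:L2}.
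\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
The function $v=1/\tilde h$ is concave, since $v''=(2(\tilde h')^2-\tilde h\tilde h'')/\tilde h^3\le0$. The function $\psi_z=v/(v+z)$ is an increasing concave function of $v$, so $U=u\circ\psi_z-ac$ is concave. Its derivative is $U'(\mu)=c'(\mu)(C(\mu,z)-a)$.

The smallest maximizer of $U$ over $[\ell,r]$ is at most $\mu$ exactly when $r\le\mu$, or when $\ell\le\mu<r$ and $U'(\mu)\le0$. Its distribution function is therefore $F(\cdot\mid z)$. So $F$ is an equilibrium exactly when $F=F(\cdot\mid z)$ with $z=L_F$. By \eqref{eq:LF}, $z=L_F$ is equivalent to $\int\mu\big((1+\beta)\psi_z(\mu)-\beta\big)\,dF(\mu)=0$, which is \eqref{eq:eq}.
\end{proof}

\end{document}
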